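\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
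\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\title{The range of the obstruction map for extensions\\ of locally convex Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous outer action of a locally convex Lie algebra $\g$ on a Lie algebra with center $V$ has an obstruction class in the continuous cohomology space $H^3(\g,V)$. We ask whether all classes arise in this way. We prove that they do for every $\g$ if $V$ is trivial or normable, and for every sequentially complete $V$ if the space underlying $\g$ is a tame Fr\'echet space. In these cases $H^3(\g,V)$ classifies the topologically split crossed modules. In general the answer is negative. We construct a metabelian Fr\'echet--Lie algebra and a class with values in a Fr\'echet module which comes neither from a split crossed module nor from an outer action on any locally convex Lie algebra.
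\end{abstract}

\section*{Introduction}

An outer action of a Lie algebra $\g$ on a Lie algebra $\n$ comes from an extension of $\g$ by $\n$ precisely when a class in $H^3(\g,\z(\n))$ vanishes. The classical theory also determines the range of this obstruction. For every $\g$-module $V$, each element of $H^3(\g,V)$ is the obstruction of an outer action on a Lie algebra with center $V$ (\cite{Ho54}, see also \cite{Mo53}). Moreover, $H^3(\g,V)$ classifies the crossed modules with kernel $V$ and cokernel $\g$ (\cite{Ge66}).

Neeb extended the obstruction theory to topological Lie algebras in \cite{Ne06}. A continuous outer action $S$ has a class $\chi(S)$ in continuous cohomology. The topologically split extensions belonging to $S$ exist if and only if $\chi(S)=0$, and then they form an affine space over $H^2(\g,\z(\n))$. If $\z(\n)$ is split in $\n$, then $\chi(S)$ is the characteristic class of a split crossed module (\cite[Thms.~II.7 and IV.4]{Ne06}). These theorems do not say which classes occur.

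The closest earlier result on this question that we know is due to Wagemann (\cite[Thm.~2]{Wa06}). He shows that split crossed modules are classified by $H^3(\g,V)$, provided that $V$ has a topologically split embedding into a module $W$ with $H^3(\g,W)=0$. Explicit crossed modules are known for particular classes, among them those of invariant symmetric forms (\cite[Sect.~V]{Ne06}, \cite{BCSS07}, \cite{Wa06}) and the Godbillon--Vey class (\cite{Wa06}). The algebraic proofs use free Lie algebras or injective modules, and neither comes with a suitable topology. For instance, the evaluation map $\g\times\g'\to\K$ is jointly continuous only if $\g$ is normable.

Our first main result (Theorem~\ref{thm:real} and Corollary~\ref{cor:real}) shows that every class in $H^3(\g,V)$ is an obstruction class, and that $H^3(\g,V)$ classifies split crossed modules, in each of the following cases:
\begin{itemize}
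\item $\g$ is any locally convex Lie algebra, and $V$ is trivial or normable;
\item $\g$ has the countable neighborhood property, and $V$ is any locally convex module;
\item $\g$ is a tame Fr\'echet space in the sense of Hamilton, and $V$ is sequentially complete.
\end{itemize}
The last case includes vector fields and gauge algebras on compact manifolds. It requires no tameness of the bracket, the action or the cocycle.

One would like to have the same statement for all $\g$ and $V$. Our second main result (Theorem~\ref{thm:counter}) shows that it is false, already for a metabelian Fr\'echet--Lie algebra and a module which is a countable product of Banach spaces. The class in this example stays non-zero in every locally convex module containing $V$. Thus Wagemann's hypothesis can fail, and so can his conclusion without it.

In Section~I we reduce the problem to finding a continuous primitive of a $3$-cocycle on a free Lie algebra. Continuity there means that the seminorm applied to a letter of a Lie monomial depends only on the depth of that letter, and not on the length of the monomial. The main tool is a recursive formula for a primitive which controls the depths of all letters at once. It is derived in Section~II and leads to the realization theorem in Section~III. In Section~IV we obtain the counterexample from an identity in the free associative algebra and a choice of random signs.

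\section{Crossed modules and primitives}

In this section we recall what we need from \cite{Ne06} and reformulate the problem. The reformulation follows the algebraic pattern of \cite{KL82}. The ground field $\K$ is $\mathbb R$ or $\mathbb C$, and all spaces are Hausdorff. Except in Section~II, which is purely algebraic, brackets, actions and cochains are jointly continuous, and ``split'' means topologically split. We write $d$ for the Chevalley--Eilenberg differential. Throughout, $\g$ is a locally convex Lie algebra and $V$ is a locally convex $\g$-module.

\begin{definition}
(a) A \emph{continuous outer action} of $\g$ on a topological Lie algebra $\n$ is a linear map $S\colon\g\to\der\n$ such that $(x,n)\mapsto S(x)n$ is continuous and
\[ [S(x),S(y)]-S([x,y])=\ad\omega(x,y) \]
for some continuous alternating map $\omega\colon\g\times\g\to\n$. Then
\[ (d_S\omega)(x,y,z)=\sum_{\rm cyc.}\big(S(x)\omega(y,z)-\omega([x,y],z)\big) \]
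is a $\z(\n)$-valued cocycle, whose class is the \emph{obstruction class} $\chi(S)$. By adding central cochains to $\omega$ one obtains every cocycle in this class. If $d_S\omega=0$, then
\begin{equation}\label{eq:bracket}
\big((n,x),(n',x')\big)\mapsto\big([n,n']+S(x)n'-S(x')n+\omega(x,x'),\,[x,x']\big)
\end{equation}
is a Lie bracket on $\n\times\g$ (\cite[Lemmas~I.9 and II.4]{Ne06}).

(b) A \emph{split crossed module} with kernel $V$ and cokernel $\g$ is a morphism $\alpha\colon\h\to\hat\g$ of topological Lie algebras, together with a continuous $\hat\g$-module structure on $\h$, such that $\alpha(x.h)=[x,\alpha(h)]$ and $\alpha(h).h'=[h,h']$. We require that $V\to\h\to\alpha(\h)$ and $\alpha(\h)\to\hat\g\to\g$ are split extensions which induce the given action on $V$. \emph{Equivalence} is generated by the morphisms of crossed modules which induce the identity on $V$ and $\g$.
\end{definition}

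Let $c\in Z^3(\g,V)$. A \emph{primitive} of $c$ is a pair $(\pi,b)$, where $\pi\colon\hat\g\to\g$ is a split extension with $\hat\g$ locally convex, and $b\in C^2(\hat\g,V)$ satisfies $db=\pi^*c$. With $\fk=\ker\pi$, it defines a crossed module
\[ \cX(\pi,b)\colon\quad V\oplus_b\fk\to\hat\g,\qquad x.(v,k)=(x.v+b(x,k),[x,k]). \]
Its \emph{characteristic class} is $[c]$, and every locally convex split crossed module is isomorphic to one of this form (\cite[Lemmas~III.3 and III.4]{Ne06}).

For any split crossed module $\h\to\hat\g$, a continuous linear section $\g\to\hat\g$ induces a continuous outer action $S$ on $\h$. The characteristic class is represented by a $V$-valued cocycle $d_S\omega$ (\cite[Prop.~III.6]{Ne06}). In particular, it is invariant under equivalence.

\begin{proposition}\label{prop:equiv}
For $c\in Z^3(\g,V)$ the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $[c]$ is the characteristic class of a locally convex split crossed module.
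\item[\rm(2)] $c$ has a primitive.
\item[\rm(3)] $[c]=\chi(S)$ for a continuous outer action $S$ on a locally convex Lie algebra $\n$ whose center is split and isomorphic to $V$ as a topological $\g$-module.
\end{enumerate}
If $\g$ and $V$ are Fr\'echet spaces, then all these Lie algebras can be chosen to be Fr\'echet spaces.
\end{proposition}

We call $[c]$ \emph{realizable} if these conditions hold.

\begin{proof}
We have just recalled that (1) and (2) are equivalent. For (3)$\Rightarrow$(1) use the crossed module $\n\to\g^S$ of \cite[Lemma~IV.1 and Thm.~IV.4]{Ne06}.

(2)$\Rightarrow$(3): If $\fk$ has trivial center, then $\n=V\oplus_b\fk$ has center $V$, and we are done. To achieve this, let $\fp$ be the Lie algebra of smooth paths $\xi\colon[0,1]\to\hat\g$ with $\xi(0)=0$. It acts on $W=C^\infty([0,1],\hat\g)\oplus\K$ by
\[ \xi.(\eta,s)=([\xi,\eta]+s\xi',0). \]
Let $\K$ act on $W$ by scalars, and pull $b$ back to $\tilde\g=W\rtimes(\fp\oplus\K)$ along $(w,\xi,t)\mapsto\xi(1)$. Linear paths show that $\tilde\g\to\g$ is split. Suppose that $(w,\xi,t)$ is central in its kernel. It commutes with $\K$, so $w=0$. It commutes with $(0,1)\in W$, so $(\xi',t)=0$. Hence it vanishes.

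If $\g$ and $V$ are Fr\'echet spaces, then countably many seminorms on $\hat\g$ suffice to make the bracket, $\pi$ and $b$ continuous. Replace $\hat\g$ by the corresponding Hausdorff completion. The constructions above then stay within Fr\'echet spaces.
\end{proof}

The next proposition is the injectivity part of \cite[Thm.~2]{Wa06}. We include a proof to make clear that it needs no hypothesis.

\begin{proposition}\label{prop:inj}
Locally convex split crossed modules with the same characteristic class are equivalent.
\end{proposition}

\begin{proof}
Adding a cochain pulled back from $\g$ to $b$ does not change $\cX(\pi,b)$. So we may consider two primitives $(\pi_1,b_1)$ and $(\pi_2,b_2)$ of the same cocycle. On $\fp=\hat\g_1\times_\g\hat\g_2$ the difference $f$ of the pullbacks of $b_1$ and $b_2$ is a $2$-cocycle. Put $\fe=V\oplus_f\fp$, with projections $\psi_i\colon\fe\to\hat\g_i$, and put $\gamma(v,x)=-v$. Then $\psi_1^*b_1=\psi_2^*b_2+d\gamma$. Therefore
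\[ (v,k)\mapsto(v,\psi_1k)\quad\text{and}\quad(v,k)\mapsto(v+\gamma(k),\psi_2k), \]
together with $\psi_1$ and $\psi_2$, are morphisms from $\cX(\pi_1\psi_1,\psi_1^*b_1)$ to $\cX(\pi_1,b_1)$ and $\cX(\pi_2,b_2)$. All these maps are split surjections, as the convention of \cite{Wa06} requires.
\end{proof}

\subsection*{The free locally convex Lie algebra}

A \emph{monomial} is an iterated bracket of letters. The \emph{depth} of a letter is the number of brackets which enclose it. A monomial has at most $2^D$ letters of depth $\le D$. If $T$ is a monomial containing each of $e_1,\dots,e_n$ once, then $T(x)$ denotes the result of substituting $x_i$ for $e_i$.

Call an increasing sequence $(p_j)_{j\ge0}$ of continuous seminorms on $\g$ \emph{admissible} if $p_j([x,y])\le p_{j+1}(x)p_{j+1}(y)$ for all $j$. Every sequence of continuous seminorms is majorized by an admissible one. If $e_i$ has depth $d_i$ in $T$, then an admissible sequence satisfies
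\begin{equation}\label{eq:adm}
p_j(T(x))\le\prod_i p_{j+d_i}(x_i).
\end{equation}

Let $F(\g)$ be the algebraic free Lie algebra on the vector space $\g$, and let $\pi\colon F(\g)\to\g$ be the homomorphism which extends the identity. For any increasing sequence $\mathbf p=(p_j)$ of continuous seminorms on $\g$, give $T(x)$ the weight $\prod_ip_{d_i}(x_i)$. Let $\|z\|_{\mathbf p}$ be the infimum of the total weight over all ways to write $z$ as a finite sum of elements $T(x)$. With these seminorms, $F(\g)$ is the free locally convex Lie algebra considered in \cite{Pe92}.

\begin{lemma}\label{lem:free}
$F(\g)$ is a locally convex Lie algebra and $\pi$ is a split extension. A bilinear map $b\colon F(\g)\times F(\g)\to V$ is continuous if, for every continuous seminorm $q$ on $V$, there are $\mathbf p$ and constants $C_n$ with
\begin{equation}\label{eq:crit}
q\big(b(T_1(x),T_2(x))\big)\le C_n\prod_{i=1}^np_{d_i}(x_i).
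\end{equation}
Here $(T_1,T_2)$ is any pair of monomials which together contain each of $e_1,\dots,e_n$ once, and $d_i$ is the depth of $e_i$ in its monomial.
\end{lemma}

\begin{proof}
With $\mathbf p^+=(p_{j+1})_j$ we have $\|[z,z']\|_{\mathbf p}\le\|z\|_{\mathbf p^+}\|z'\|_{\mathbf p^+}$. By \eqref{eq:adm}, applied in the target, every continuous linear map from $\g$ to a locally convex Lie algebra extends to a continuous homomorphism on $F(\g)$. In particular $\pi$ is continuous, and the inclusion of $\g$ is a continuous section. By the Hahn--Banach Theorem, such homomorphisms into finite-dimensional free nilpotent Lie algebras separate points. So $F(\g)$ is Hausdorff.

In \eqref{eq:crit}, the largest depth $D$ satisfies $n\le2^{D+1}$. After multiplying $p_j$ by $\max(1,C_2,\dots,C_{2^{j+1}})$, we may therefore take $C_n=1$. Then $q(b(z,z'))\le\|z\|_{\mathbf p}\|z'\|_{\mathbf p}$.
\end{proof}

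\section{A primitive with controlled depths}

In this section there are no topologies. We construct a primitive of a $3$-cocycle on a free Lie algebra by removing one letter at a time.

Let $L$ be the free Lie algebra on a finite set and $U$ its enveloping algebra, graded by the word length $|w|$. We write $\sum w_{(1)}\otimes w_{(2)}$ for the coproduct, with homogeneous components. The counit is $\varepsilon$ and the antipode is $w\mapsto w^*$. The Dynkin operator $\theta(w)=\sum|w_{(1)}|\,w_{(1)}w_{(2)}^*$ (cf.\ \cite[Ch.~1]{Re93}) satisfies
\begin{equation}\label{eq:dynkin}
\sum\theta(w_{(1)})w_{(2)}=|w|\,w,\qquad\theta(zw)=[z,\theta(w)]+\varepsilon(w)|z|\,z
\end{equation}
for homogeneous $w\in U$ and $z\in L$. Hence $\theta(1)=0$, and
\begin{equation}\label{eq:theta}
\theta(R_1\cdots R_r)=|R_r|\,[R_1,[R_2,\dots,[R_{r-1},R_r]\dots]]
\end{equation}
for homogeneous $R_j\in L$. In particular $\theta(U)\subseteq L$.

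For an $L$-module $V$, let $L$ act on $\Hom(U,V)$ by $(z.f)(w)=z.f(w)-f(zw)$. The following lemma is the Poincar\'e Lemma for the Euler vector field of a graded group, written in terms of $U$.

\begin{lemma}\label{lem:homotopy}
For $\alpha\in C^p(L,\Hom(U,V))$, $p\ge2$, and homogeneous arguments, put
\[ (H\alpha)(z_1,\dots,z_{p-1})(w)=-\sum\frac1\nu\,w_{(1)}w_{(3)}^*.\,\alpha\big(\theta(w_{(2)}),z_1,\dots,z_{p-1}\big)(w_{(4)}), \]
where $\nu=|w|-|w_{(1)}|+\sum_j|z_j|$. Then $dH\alpha+Hd\alpha=\alpha$.
\end{lemma}

\begin{proof}
Let $V_0$ be the space $V$ with the trivial action. The map $(\tau f)(w)=\sum w_{(1)}.f(w_{(2)})$ is an isomorphism of $L$-modules $\Hom(U,V_0)\to\Hom(U,V)$. Its inverse is $(\tau^{-1}f)(w)=\sum w_{(1)}^*.f(w_{(2)})$. On cochains with values in $\Hom(U,V_0)$ define
\[ (\iota\alpha)(z_1,\dots,z_{p-1})(w)=\sum\alpha(\theta(w_{(1)}),z_1,\dots,z_{p-1})(w_{(2)}). \]
Cartan's formula and the relation $\Delta(z_jw)=(z_j\otimes1+1\otimes z_j)\Delta(w)$ give
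\begin{align*}
((d\iota+\iota d)\alpha)(z_1,\dots,z_p)(w)
={}&-\sum\alpha(z_1,\dots,z_p)(\theta(w_{(1)})w_{(2)})\\
&-\sum_j\sum\alpha\big(z_1,\dots,[\theta(w_{(1)}),z_j]+\theta(z_jw_{(1)}),\dots,z_p\big)(w_{(2)}).
\end{align*}
By \eqref{eq:dynkin} this equals $-(|w|+\sum_j|z_j|)\,\alpha(z_1,\dots,z_p)(w)$. Let $\mathcal N$ denote multiplication by the total degree of the arguments. It commutes with $d$ and $\iota$, and it is invertible on $p$-cochains for $p\ge1$. Since $H=-\tau\mathcal N^{-1}\iota\tau^{-1}$, the assertion follows.
\end{proof}

A tuple of multihomogeneous elements is \emph{multilinear} if no letter occurs more than once in the whole tuple. In an expression
\begin{equation}\label{eq:term}
Z_1Z_2\cdots Z_k.\,c(Y_1,Y_2,Y_3),\qquad k\ge0,
\end{equation}
with monomials $Z_j$ and $Y_j$, we say that the letters of $Z_j$ have \emph{position} $j$. The letters of $Y_1,Y_2,Y_3$ have position $k+1$.

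\begin{proposition}\label{prop:key}
Let $L$ be free on a finite linearly ordered set of letters, $V$ an $L$-module and $c\in Z^3(L,V)$. There is $b\in C^2(L,V)$ with $db=c$ on multilinear triples and with the following property.

Let $(T_1,T_2)$ be a multilinear pair of monomials whose letters are $e_1<\dots<e_n$, with depths $d_1,\dots,d_n$. Then $b(T_1,T_2)$ is a linear combination of expressions \eqref{eq:term} which contain exactly these letters, each once, and in which
\begin{enumerate}
\item[\rm(1)] the depth of $e_i$ in its monomial is at most $d_i$, and
\item[\rm(2)] the position of $e_i$ is at most $d_1+\dots+d_i$.
\end{enumerate}
The expressions and their coefficients depend only on $(T_1,T_2)$ and on the order of $e_1,\dots,e_n$.
\end{proposition}

\begin{proof}
We argue by induction on the number of letters, and put $b=0$ on multihomogeneous pairs which are not multilinear. Let $e$ be the smallest letter. Let $L'$ be the free Lie algebra on the other letters, $U'$ its enveloping algebra, and $b'$ the cochain already constructed on $L'$. The map $w\mapsto w.e:=\ad(w)e$ is an isomorphism from $U'$ onto the part of $L$ of degree one in $e$. It is injective because the words of $w.e$ which end in $e$ add up to $we$.

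For $f\in C^{p+1}(L,V)$ define $f^\flat\in C^p(L',\Hom(U',V))$ by
\[ f^\flat(z_1,\dots,z_p)(w)=f(z_1,\dots,z_p,w.e). \]
The map $\rho\colon V\to\Hom(U',V)$, $\rho(v)(w)=(w.e).v$, is $L'$-equivariant. The definition of the differential gives
\begin{equation}\label{eq:flat}
(df)^\flat=d(f^\flat)+(-1)^{p+1}\rho\circ f|_{L'}.
\end{equation}
Put $\beta=c^\flat-\rho\circ b'$. By \eqref{eq:flat}, $d\beta=\rho\circ(c|_{L'}-db')$, and this vanishes on multilinear arguments. On multilinear arguments, $H\alpha$ involves only multilinear arguments of $\alpha$. Hence $dH\beta=\beta$ on multilinear arguments, by Lemma~\ref{lem:homotopy}.

Define the alternating map $b$ on multilinear pairs by $b|_{L'}=b'$ and $b^\flat=H\beta$. On multilinear arguments, \eqref{eq:flat} yields $(db)^\flat=\beta+\rho\circ b'=c^\flat$. So $db=c$ on all multilinear triples.

It remains to examine $b(T_1,T_2)$. If $e$ does not occur in the pair, the induction hypothesis applies. Otherwise $e=e_1$, and we may assume that it occurs in $T_2$. Following the path from the outermost bracket to $e$, we find monomials $R_j$ with
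\[ T_2=\pm[R_1,[R_2,\dots,[R_{d_1},e]\dots]]. \]
A letter of depth $\delta$ in $R_j$ has depth $j+\delta$ in $T_2$. For $J\subseteq\{1,\dots,d_1\}$, let $R_J$ be the product of the $R_j$, $j\in J$, in increasing order. Then
\begin{equation}\label{eq:rec}
b(T_1,T_2)=\mp\sum\frac1\nu\,R_{J_1}R_{J_3}^*.\Big(c\big(\theta(R_{J_2}),T_1,R_{J_4}.e\big)-(R_{J_4}.e).b'\big(\theta(R_{J_2}),T_1\big)\Big).
\end{equation}
The sum runs over the decompositions $\{1,\dots,d_1\}=J_1\sqcup J_2\sqcup J_3\sqcup J_4$ with $J_2\ne\emptyset$.

By \eqref{eq:theta}, $\theta(R_{J_2})$ is a multiple of a monomial. In this monomial and in $R_{J_4}.e$, no letter is deeper than it was in $T_2$. Now (1) follows from the induction hypothesis.

The product $R_{J_1}R_{J_3}^*$ has at most $d_1-1$ factors. So in the first summand of \eqref{eq:rec} all positions are at most $d_1$. In the second summand at most $d_1$ factors precede $b'$. By induction, a letter $e_i$ in an argument of $b'$ moves at most $d_2+\dots+d_i$ further places. This proves (2). The last assertion is clear from \eqref{eq:rec}.
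\end{proof}

\section{The realization theorem}

We now apply Proposition~\ref{prop:key} in two ways. If the cocycle satisfies a uniform estimate, positions do not matter, and we average over all orders of the letters. On a tame space we order the letters by decreasing frequency.

\begin{definition}
(a) We call $c\in Z^3(\g,V)$ \emph{uniform} if, for each continuous seminorm $q$ on $V$, there are a continuous seminorm $p$ on $\g$ and constants $C_k$ with
\begin{equation}\label{eq:uniform}
q\big(x_1\cdots x_k.c(y_1,y_2,y_3)\big)\le C_k\,p(x_1)\cdots p(x_k)\,p(y_1)p(y_2)p(y_3)\qquad(k\ge0).
\end{equation}

(b) For a Banach space $B$, let $\Sigma(B)$ be the Fr\'echet space of sequences $(y_\lambda)_{\lambda\in\N_0}$ in $B$ with
\[ \|y\|_\kappa=\sum_\lambda e^{\kappa\lambda}\|y_\lambda\|<\infty\quad\text{for all }\kappa\in\N_0. \]
Hamilton's \emph{tame} spaces are, in particular, complemented subspaces of such spaces. They include the spaces of smooth sections of vector bundles over compact manifolds (\cite[Sect.~II.1.3]{Ha82}).
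\end{definition}

\begin{theorem}\label{thm:real}
The class of $c\in Z^3(\g,V)$ is realizable in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $c$ is uniform.
\item[\rm(b)] As a locally convex space, $\g$ is isomorphic to a complemented subspace of some $\Sigma(B)$, and $V$ is sequentially complete.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct $b\in C^2(F(\g),V)$ with $db=\pi^*c$.

\emph{Step 1: The definition of $b$.} In case (a), put $P_0=\id_\g$ and $P_\lambda=0$ for $\lambda>0$. In case (b), choose continuous linear maps $u\colon\g\to\Sigma(B)$ and $r\colon\Sigma(B)\to\g$ with $ru=\id$. Put $P_\lambda=r\circ{\rm pr}_\lambda\circ u$, where ${\rm pr}_\lambda$ keeps only the entry with index $\lambda$. In both cases $x=\sum_\lambda P_\lambda x$, with absolute convergence.

Let $L_n$ be free on $e_1,\dots,e_n$. For $x\in\g^n$, pull $V$ and $c$ back along the homomorphism $L_n\to\g$, $e_i\mapsto x_i$. For each linear order $\prec$ of the letters, Proposition~\ref{prop:key} gives values $b_\prec(T_1,T_2;x)$. If the multilinear pair $(T_1,T_2)$ contains all $n$ letters, these values are continuous $n$-linear functions of $x$.

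For $\lambda\in\N_0^n$, let $O(\lambda)$ be the set of orders with $e_i\prec e_j$ whenever $\lambda_i>\lambda_j$. Put
\begin{equation}\label{eq:defb}
b(T_1(x),T_2(x))=\sum_{\lambda\in\N_0^n}\frac1{|O(\lambda)|}\sum_{\prec\,\in O(\lambda)}b_\prec(T_1,T_2;P_{\lambda_1}x_1,\dots,P_{\lambda_n}x_n).
\end{equation}
The series converges absolutely, and in case (a) it is finite. The right hand side is multilinear in $x$ and is an alternating bilinear function of the Lie elements $T_1,T_2$. It is invariant under simultaneous renumbering of the letters and the $x_i$. The part of degree $n$ of $F(\g)\otimes F(\g)$ is $(L_n\otimes L_n)_{(1,\dots,1)}\otimes_{S_n}\g^{\otimes n}$. Hence \eqref{eq:defb} defines an alternating bilinear map on $F(\g)$.

Now apply the same summation and averaging to the identity $db_\prec=c$ on a multilinear triple $(T_1,T_2,T_3)$ containing all $n$ letters. By continuity, $c$ is reproduced. The terms of type $b_\prec([T_1,T_2],T_3)$ give the corresponding terms of $db$.

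In a term $T_1.b_\prec(T_2,T_3)$, the second factor depends only on the restriction of $\prec$ to the set $J$ of letters of $T_2$ and $T_3$. The uniform distribution on $O(\lambda)$ restricts to the uniform distribution on $O(\lambda|_J)$. Summation over the remaining $\lambda_i$ restores $T_1(x)$. So we obtain $T_1(x).b(T_2(x),T_3(x))$, and therefore $db=\pi^*c$.

It remains to verify \eqref{eq:crit} for a given seminorm $q$. Up to renumbering, there are only finitely many pairs of monomials and orders for each $n$. So the sum of the absolute values of the coefficients in Proposition~\ref{prop:key} is bounded in terms of $n$. Below, $C_n$ denotes various constants which depend only on $n$ and $q$.

\emph{Step 2: Case (a).} Take $p$ as in \eqref{eq:uniform} and an admissible sequence with $p_0\ge p$. By \eqref{eq:adm} and Proposition~\ref{prop:key}(1), the $q$-seminorm of each expression \eqref{eq:term} is at most $C_n\prod_ip_{d_i}(x_i)$. This gives \eqref{eq:crit}.

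\emph{Step 3: Case (b).} Choose continuous seminorms $q=q_0,q_1,\dots$ on $V$ and an admissible sequence $(p_j)$ such that, for $j\ge1$,
\[ q_{j-1}(y.v)\le p_j(y)q_j(v),\qquad q_{j-1}(c(y,y',y''))\le p_j(y)p_j(y')p_j(y''). \]
Fix $\lambda$ and $\prec\,\in O(\lambda)$, and number the letters according to $\prec$. Then $\lambda_1\ge\dots\ge\lambda_n$. Put $D_i=\max_{l\le i}d_l$. The first $i$ letters have depth at most $D_i$, so
\begin{equation}\label{eq:kraft}
i\le2^{D_i+1}.
\end{equation}
By Proposition~\ref{prop:key}, the position of $e_i$ plus its depth is therefore at most $g(D_i)$, where $g(D)=(2^{D+1}+1)D$. By \eqref{eq:adm}, the $q$-seminorm of each expression \eqref{eq:term} is at most $\prod_ip_{g(D_i)}(P_{\lambda_i}x_i)$.

Since $r$ is continuous, there are constants $K_D$ and an increasing function $\kappa\colon\N_0\to\N_0$ with
\[ p_{g(D)}(P_\mu x)\le K_D\,e^{\kappa(D)\mu}\,\|u(x)_\mu\|\qquad(\mu\in\N_0,\ x\in\g). \]
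For each $i$ choose $l(i)\le i$ with $d_{l(i)}=D_i$. Then $\lambda_i\le\lambda_{l(i)}$. By \eqref{eq:kraft}, a given $l$ equals $l(i)$ for at most $2^{d_l+1}$ indices $i$. Hence
\[ \sum_i\kappa(D_i)\lambda_i\le\sum_l\kappa'(d_l)\lambda_l,\qquad\text{where }\kappa'(d)=2^{d+1}\kappa(d). \]
As $D_i\le n$, the $q$-seminorm of the summand of \eqref{eq:defb} with index $\lambda$ is at most
\[ C_n\prod_le^{\kappa'(d_l)\lambda_l}\|u(x_l)_{\lambda_l}\|. \]
This bound does not depend on the numbering. Summation over $\lambda$ gives \eqref{eq:crit} for the seminorms $x\mapsto\|u(x)\|_{\kappa'(d)}$.
\end{proof}

A locally convex space has the \emph{countable neighborhood property} if, for every sequence of continuous seminorms, there is one continuous seminorm which majorizes each of them up to a constant factor. Normed spaces and their countable locally convex direct limits have this property.

\begin{corollary}\label{cor:real}
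Suppose that one of the following holds:
\begin{enumerate}
\item[\rm(1)] The topology of $V$ is defined by seminorms $q$, each satisfying $q(x.v)\le p(x)q(v)$ for some continuous seminorm $p$ on $\g$. This holds if $V$ is a trivial module or is normable.
\item[\rm(2)] $\g$ has the countable neighborhood property.
\item[\rm(3)] $\g$ is a tame Fr\'echet space and $V$ is sequentially complete.
\end{enumerate}
Then every element of $H^3(\g,V)$ is the obstruction class of a continuous outer action on a locally convex Lie algebra with split center $V$. The characteristic class is a bijection from the set of equivalence classes of locally convex split crossed modules with kernel $V$ and cokernel $\g$ onto $H^3(\g,V)$.
\end{corollary}

\begin{proof}
In case (1) every cocycle is uniform. In case (2) the estimate \eqref{eq:uniform} holds for each $k$ with a seminorm depending on $k$, and a single seminorm majorizes these up to constants. Now combine Theorem~\ref{thm:real} with Propositions~\ref{prop:equiv} and \ref{prop:inj}.
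\end{proof}

\begin{example}
Let $M$ be a compact manifold and $\z$ a Fr\'echet space. In \cite[Sect.~VI]{Ne06}, lifting problems for principal bundles lead to classes in $H^3(\mathcal V(M),C^\infty(M,\z))$. By Corollary~\ref{cor:real}(3) and Proposition~\ref{prop:equiv}, every element of this space is the obstruction class of an outer action of $\mathcal V(M)$ on a Fr\'echet--Lie algebra with center $C^\infty(M,\z)$.
\end{example}

\section{A class which is not an obstruction}

In this section we show that the hypotheses of Theorem~\ref{thm:real} cannot be dropped. The Lie algebra is assembled from finite-dimensional nilpotent blocks, on each of which the cocycle is a coboundary. We start with two combinatorial lemmas.

\begin{lemma}\label{lem:words}
Let $I$ be a finite set and $\emptyset\ne B\subseteq I$ with $2|B|\ge|I|$. In the free associative algebra on $(e_i)_{i\in I}$, every word containing each letter once is a linear combination of products
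\[ e_jw\quad\text{and}\quad Re_jw, \]
which contain each letter once, where $j\in B$, $R$ is a Lie monomial and $w$ is a word.
\end{lemma}

\begin{proof}
Consider, more generally, products of Lie monomials which contain each letter once and in which some factors are marked. Each marked factor is a letter $e_j$ with $j\in B$. We assume that there are $r$ unmarked factors and at least $\max(r,1)$ marked ones, and we use induction on $r$.

The product begins with $R_1\cdots R_se_j$, where $e_j$ is the first marked factor and $s\le r$. In the notation of Section~II,
\[ R_1\cdots R_se_j=\sum_{J\subseteq\{1,\dots,s\}}(R_J.e_j)\,R_{J^c}. \]
The terms with $|J|\le1$ lie in the required span. If $|J|\ge2$, regard $R_J.e_j$ as one unmarked factor. The resulting product has between $1$ and $r-1$ unmarked factors and at least $r-1$ marked ones. So the induction hypothesis applies.
\end{proof}

For an integer $a\ge2$, put $m=2a+2$ and $I=\{1,\dots,m\}$. Let $\cE$ be the set of pairs $E=(A,i)$ with $A\subseteq I$, $|A|=a$ and $i\in I\setminus A$. Write
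\[ A(E)=A,\qquad B(E)=I\setminus(A\cup\{i\}),\qquad N=|\cE|. \]
Note that $2|B(E)|=m$. For $D\in\N$ put $\Omega=\{1,\dots,D\}^m$. For $h\in\Omega$, let $h[j,s]$ be $h$ with its $j$th entry replaced by $s$. Put $\delta_j(h,h')=1$ if $h$ and $h'$ agree outside the $j$th entry, and $\delta_j(h,h')=0$ otherwise.

\begin{lemma}\label{lem:signs}
There is $D_a$ such that, for each $D\ge D_a$, there are functions $\phi_E\colon\Omega\to\{\pm1\}$, $E\in\cE$, with the following property. The functions $t_E=\phi_E-\frac1N\sum_{E'}\phi_{E'}$ satisfy
\begin{equation}\label{eq:signs}
\Big|\frac1D\sum_{s=1}^Dt_E(h[j,s])\,\phi_{E'}(h'[j,s])+\frac{\delta_j(h,h')}N\Big|\le D^{-1/3}
\end{equation}
for all $E\ne E'$, $j\in I$ and $h,h'\in\Omega$.
\end{lemma}

\begin{proof}
Choose all values $\phi_E(h)$ independently and uniformly. The $D$ summands in \eqref{eq:signs} are independent, lie in $[-2,2]$ and have mean $-\delta_j(h,h')/N$. By Hoeffding's inequality, a given condition fails with probability at most $2\exp(-D^{1/3}/8)$. There are at most $mN^2D^{2m}$ conditions.
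\end{proof}

Observe that $|t_E|\le2$ and $\sum_Et_E=0$.

\subsection*{The blocks}

Fix $a\ge2$, $D\ge D_a$ and signs as in Lemma~\ref{lem:signs}. Let $X=X_{a,D}$ be the abelian Lie algebra with basis $e_{j,s}$, where $j\in I$ and $1\le s\le D$. It acts on $M_{a,D}=\Sym(X)/\Sym^{>m}(X)$ by multiplication. Put $\g_{a,D}=M_{a,D}\rtimes X_{a,D}$, with $M_{a,D}$ abelian. Let $q$ be the $\ell^1$-norm with respect to the basis of $X$ and the monomial basis of $M_{a,D}$. Then $q(x\mu)\le q(x)q(\mu)$.

For $E\in\cE$, $j\in B(E)$ and $h\in\Omega$, put
\[ y_{E,j,h}=\frac1D\sum_st_E(h[j,s])\,e_{j,s}. \]
Let $\rho=D^{1/(3a)}$. Let $p$ be the norm on $X$ whose unit ball is the absolutely convex hull of all $e_{j,s}$ and all $\rho\,y_{E,j,h}$. Thus
\begin{equation}\label{eq:small}
p\le q,\qquad q(y_{E,j,h})\le2,\qquad p(y_{E,j,h})\le D^{-1/(3a)}.
\end{equation}

Let $X$ act on $\Sym(X)^*$ by $(x.v)(u)=v(xu)$, and let $M_{a,D}$ act trivially. For $J\subseteq I$ write $e_{J,h}=\prod_{j\in J}e_{j,h_j}$. Define $\beta=\beta_{a,D}\in C^2(\g_{a,D},\Sym(X)^*)$ as follows. It vanishes on $X\times X$ and on $M_{a,D}\times M_{a,D}$, and
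\[ \beta(e_{i,h_i},e_{B(E),h})(e_{A,h})=\phi_E(h)\qquad\text{for }E=(A,i)\in\cE,\ h\in\Omega. \]
On all other triples consisting of a basis vector and two monomials, its value is $0$.

The coboundary $c_{a,D}=d\beta$ is non-zero only for two arguments $x,y\in X$ and one argument $\mu\in M_{a,D}$. There it is given by
\begin{equation}\label{eq:c}
c_{a,D}(x,y,\mu)(u)=\beta(y,\mu)(xu)-\beta(x,\mu)(yu)+\beta(x,y\mu)(u)-\beta(y,x\mu)(u).
\end{equation}

\begin{lemma}\label{lem:est}
For $u_1,\dots,u_k\in X$, the value $c_{a,D}(x,y,\mu)(u_1\cdots u_k)$ vanishes unless $k\in\{a-1,a\}$, and
\[ |c_{a,D}(x,y,\mu)(u_1\cdots u_k)|\le2^a\,q(x)q(y)q(\mu)\,p(u_1)\cdots p(u_k). \]
\end{lemma}

\begin{proof}
Let $x,y$ be basis vectors and $\mu,u$ monomials. Then \eqref{eq:c} vanishes unless $xy\mu u=e_{I,h'}$ for some $h'\in\Omega$ and $u$ has degree $a-1$ or $a$. In that case write $u=e_{A,h'}$, $x=e_{i,h'_i}$ and $y=e_{i',h'_{i'}}$. The value is
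\[ \big(\phi_{(A\cup\{i\},i')}-\phi_{(A\cup\{i'\},i)}\big)(h')\ \text{ if }|A|=a-1,\qquad\big(\phi_{(A,i)}-\phi_{(A,i')}\big)(h')\ \text{ if }|A|=a. \]
In both cases it has the form $(\phi_{E'}-\phi_{E''})(h')$ with $A\subseteq A(E')\cap A(E'')$.

It suffices to prove the estimate when $x,y,\mu$ are basis elements and each $u_l$ is one of the vectors which generate the unit ball of $p$. If all $u_l$ are basis vectors, we get the bound $2$.

Otherwise we may assume that $u_1=\rho\,y_{E,j,h}$. Expand $u_2,\dots,u_k$ in the basis; each has $q$-norm at most $2\rho$. For basis vectors in their place, the value is either $0$ or
\[ \frac\rho D\sum_st_E(h[j,s])\,(\phi_{E'}-\phi_{E''})(h'[j,s])\qquad\text{with }j\in A(E')\cap A(E''). \]
Since $j\in B(E)$, both $E'$ and $E''$ differ from $E$. By \eqref{eq:signs} this number has modulus at most $2\rho D^{-1/3}$. The total is at most $(2\rho)^aD^{-1/3}=2^a$.
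\end{proof}

\subsection*{The example}

Let $\fa$ be the Fr\'echet space of families $x=(x_{a,D})\in\prod_{a\ge2,\,D\ge D_a}X_{a,D}$ for which the seminorms
\[ p(x)=\sum_{a,D}p(x_{a,D})\qquad\text{and}\qquad q_a(x)=\sum_Dq(x_{a,D})\quad(a\ge2) \]
are finite. Define $M\subseteq\prod M_{a,D}$ in the same way, using only the seminorms $q_a$. With the blockwise action, $\g=M\rtimes\fa$ is a metabelian Fr\'echet--Lie algebra.

Let $V_k$ be the Banach space of symmetric $k$-linear forms on $\fa$ which are bounded for $p$, and let $V=\prod_{k\ge0}V_k$. We view the elements of $V$ as functionals on $\Sym(\fa)$. Let $M$ act trivially, and put $(x.v)(u)=v(xu)$ for $x\in\fa$. Since $\|(x.v)_k\|\le p(x)\|v_{k+1}\|$, this makes $V$ a Fr\'echet $\g$-module.

Using the projections onto the blocks, we regard $\beta_{a,D}$ and $c_{a,D}=d\beta_{a,D}$ as $V$-valued cochains on $\g$. By Lemma~\ref{lem:est}, the series $c=\sum_{a,D}c_{a,D}$ converges, and
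\[ \|c(x,y,\mu)_k\|\le\sum_{a\in\{k,k+1\},\ a\ge2}2^aq_a(x)q_a(y)q_a(\mu). \]
Hence $c\in Z^3(\g,V)$. Its restriction to $\g_{a,D}$ is $d\beta_{a,D}$.

\begin{proposition}\label{prop:no}
Let $S$ be a continuous outer action of this Lie algebra $\g$ on a topological Lie algebra $\n$, and let $V$ be embedded in $\z(\n)$ as a topological submodule. Suppose that $v\mapsto v(1)$ extends to a continuous linear functional $\ell$ on $\n$. Then $\chi(S)$ is not the image of $[c]$ in $H^3(\g,\z(\n))$.
\end{proposition}

\begin{proof}
Assume the contrary, and choose $\omega$ with $d_S\omega=c$. Let $\{\cdot,\cdot\}$ be the continuous bilinear map \eqref{eq:bracket} on $\fe=\n\times\g$. It need not satisfy the Jacobi identity. Extend $\ell$ by zero on $\g$.

\emph{Step 1: Choice of $a$.} There are a $0$-neighborhood $O\subseteq\fe$ and a continuous seminorm $p'$ on $\fa$ such that
\[ |\ell\{x,\eta\}|\le p'(x),\qquad|\ell\{\zeta,\{x,\eta\}\}|\le p'(x)\qquad(x\in\fa,\ \eta,\zeta\in O). \]
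Up to a constant, $p'$ is majorized by the sum of $p$ and finitely many $q_a$. Fix an $a\ge2$ which is not among these. From now on only $D$ varies.

The basis vectors of all $X_{a,D}$ and the units $\mathbf 1\in M_{a,D}$ form a bounded subset of $\g$. Their iterated $\{\cdot,\cdot\}$-brackets with at most $m+1$ entries form a bounded set $\mathcal B\subseteq\fe$. So there is a constant $C$, independent of $D$, with
\begin{equation}\label{eq:bound}
|\ell\{x,\eta\}|\le Cp(x),\qquad|\ell\{\zeta,\{x,\eta\}\}|\le Cp(x)\qquad(x\in X_{a,D},\ \eta,\zeta\in\mathcal B).
\end{equation}

\emph{Step 2: A Lie bracket over each block.} On $\g_{a,D}$ we have $d_S(\omega-\beta)=0$, and $\beta=\beta_{a,D}$ has central values. Therefore
\[ [(n,x),(n',x')]=\{(n,x),(n',x')\}-(\beta(x,x'),0) \]
is a Lie bracket on $\n\times\g_{a,D}$.

Let $\mathcal W$ be the span of the words which contain each of the letters $e_1,\dots,e_m$ once. For $h\in\Omega$, let the free associative algebra act on $\n\times\g_{a,D}$ by $e_j\mapsto\ad e_{j,h_j}$, using this Lie bracket. Define linear functionals on $\mathcal W$ by
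\[ \Lambda_h(w)=\ell(w.\mathbf 1),\qquad\Lambda_E=D^{-m}\sum_{h\in\Omega}t_E(h)\Lambda_h\quad(E\in\cE). \]
Since $\sum_Et_E=0$, we have
\begin{equation}\label{eq:sum}
\sum_{E\in\cE}\Lambda_E=0\quad\text{for every }D.
\end{equation}

Write $x_j=e_{j,h_j}$. For a word $w=e_{j_1}\cdots e_{j_m}$, the element $w.\mathbf 1$ equals
\[ \{x_{j_1},\{\dots,\{x_{j_m},\mathbf 1\}\dots\}\}-\sum_rx_{j_1}\cdots x_{j_{r-1}}.\beta(x_{j_r},x_{j_{r+1}}\cdots x_{j_m}). \]
When we apply $\ell$ to the sum, only $r=a+1$ contributes. With $E(w)=(\{j_1,\dots,j_a\},j_{a+1})$ we obtain
\begin{equation}\label{eq:word}
\Lambda_h(w)=\ell\{x_{j_1},\{\dots,\{x_{j_m},\mathbf 1\}\dots\}\}-\phi_{E(w)}(h).
\end{equation}

Next let $w=Re_jw'\in\mathcal W$, where $R$ is a Lie monomial of degree at least $2$ and $w'$ is a word. By the Jacobi identity, $R$ acts as $\ad\zeta$, where $\zeta$ is the value of $R$ at the $x_i$. Since $X_{a,D}$ is abelian and $\beta$ vanishes on $X_{a,D}\times X_{a,D}$, the element $\zeta$ lies in $\n$ and is the same for both brackets. In particular $\zeta\in\mathcal B$, the maps $[\zeta,\cdot]$ and $\{\zeta,\cdot\}$ agree, and they vanish on $V$. The element $e_jw'.\mathbf 1$ differs from the corresponding iterated $\{\cdot,\cdot\}$-bracket by an element of $V$. Hence
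\begin{equation}\label{eq:lie}
\Lambda_h(Re_jw')=\ell\{\zeta,\{x_j,\eta\}\},
\end{equation}
where $\zeta,\eta\in\mathcal B$ do not depend on $h_j$.

\emph{Step 3: The limit $D\to\infty$.} Let $\sigma(w)$ be the sum of the coefficients of $w\in\mathcal W$. We claim that
\begin{equation}\label{eq:limit}
\lim_{D\to\infty}\Lambda_E(w)=\frac{\sigma(w)}N\qquad(w\in\mathcal W,\ E\in\cE).
\end{equation}
By Lemma~\ref{lem:words} with $B=B(E)$, it suffices to treat two kinds of elements, both with $j\in B(E)$.

First let $w=Re_jw'$ with $R$ of degree at least $2$, so that $\sigma(w)=0$. In the definition of $\Lambda_E$, average over $h_j$ first. This replaces $x_j$ in \eqref{eq:lie} by $y_{E,j,h}$. By \eqref{eq:small} and \eqref{eq:bound}, $|\Lambda_E(w)|\le CD^{-1/(3a)}$.

Secondly, let $w$ be a word with $e_j$ in the first or second place, so that $\sigma(w)=1$. By the same argument, the first term of \eqref{eq:word} contributes at most $CD^{-1/(3a)}$. As $a\ge2$, we have $j\in A(E(w))$, and hence $E(w)\ne E$. Averaging \eqref{eq:signs} over $h=h'$ shows that
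\[ -D^{-m}\sum_ht_E(h)\phi_{E(w)}(h)\longrightarrow\frac1N. \]
This proves \eqref{eq:limit}.

For $w=e_1\cdots e_m$ it follows that $\sum_E\Lambda_E(w)\to1$, which contradicts \eqref{eq:sum}.
\end{proof}

\begin{theorem}\label{thm:counter}
There are a metabelian Fr\'echet--Lie algebra $\g$, a $\g$-module $V$ which is a countable product of Banach spaces, and a class $[c]\in H^3(\g,V)$ with the following properties:
\begin{enumerate}
\item[\rm(1)] It is not the characteristic class of any split crossed module of topological Lie algebras, locally convex or not.
\item[\rm(2)] It is not the obstruction class of any continuous outer action of $\g$ on a locally convex Lie algebra with center $V$, whether or not the center is split.
\item[\rm(3)] Its image in $H^3(\g,W)$ is non-zero for every locally convex $\g$-module $W$ which contains $V$ as a topological submodule.
\end{enumerate}
\end{theorem}

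\begin{proof}
We apply Proposition~\ref{prop:no} three times. For (1), take the outer action on $\h$ induced by a crossed module $\h\to\hat\g$. The functional $\ell$ exists because $V$ is split in $\h$. For (2), it exists by the Hahn--Banach Theorem. For (3), take the abelian Lie algebra $\n=W$, for which $\chi(S)=0$, and use the Hahn--Banach Theorem again.
\end{proof}

\begin{remark}
(a) In this example the estimate \eqref{eq:uniform} holds with a fixed seminorm on $x_1,\dots,x_k$, provided that the seminorm on $y_1,y_2,y_3$ may depend on $k$. So this weaker form of uniformity does not suffice in Theorem~\ref{thm:real}(a).

(b) Every locally convex split extension of $F(\g)$ is trivial, by its universal property. In particular $H^2(F(\g),W)=0$ for all locally convex modules $W$ (cf.\ \cite{Pe92}). Nevertheless $H^3(F(\g),V)\ne0$ in the example, since otherwise $c$ would have a primitive.
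\end{remark}

\begin{problem}
The Lie algebra constructed above is not nuclear. Is every class in $H^3(\g,V)$ realizable if $\g$ is a nuclear Fr\'echet--Lie algebra and $V$ is a Fr\'echet module? Theorem~\ref{thm:real} gives a positive answer for uniform cocycles and for tame spaces. We do not know the answer in general.
\end{problem}

\end{document}
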